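\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill $\square$}

\begin{document}
\title{Extended Surface Defects in $2D$ Critical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study site percolation on the triangular lattice in a half-plane, where a site at height $y$ is open with probability $1/2+(\lambda+o(1))y^{-3/4}$. This is the percolation version of the Hilhorst--van Leeuwen model, at the decay rate for which the scaling theory of Burkhardt and Cordery (1982) predicts non-universal surface behaviour. We prove that the boundary one-arm exponent $\beta(\lambda)$ exists and varies continuously with $\lambda$, and that an infinite cluster appears at a finite amplitude $\lambda_c$, determined by $\beta(-\lambda_c)=1$. The transition differs from the one in the exactly solved Ising model: $\beta$ vanishes quadratically at $\lambda_c$, and the rescaled percolation probability jumps.
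\end{abstract}

\begin{center}
{\small {\it 2020 Mathematics Subject Classification.} 60K35 (82B43, 82B27).}
\end{center}

\section{Introduction and Main results.}
Our subject is site percolation on the triangular lattice near a free boundary. We refer to \cite{G99} for background and to \cite{N08} for near-critical percolation in the plane. Surface critical exponents are expected to be insensitive to changes of the model in a few rows along the boundary. Hilhorst and van Leeuwen \cite{HvL81} discovered, for the planar Ising model, that a perturbation which decays like a power of the distance $y$ to the boundary can destroy this universality. Burkhardt \cite{B82} and Cordery \cite{C82} explained this by a scaling argument which applies to any critical model. It predicts that a perturbation of size $\lambda y^{-1/\nu}$, where $\nu$ is the correlation length exponent, is marginal, so that the surface exponents should depend on the amplitude $\lambda$. See \cite[Section 5]{IPT93} for a review. For planar percolation $1/\nu=3/4$.

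We write $(x,y)$, with $x\in\ZZ$ and $y\in\{0,1,\dots\}$, for the site $x+ye^{i\pi/3}$, and call $y$ its height. A \emph{profile of amplitude $\lambda\in\RR$} is a sequence $(p(y))_{y\ge0}$, contained in $[1/2,1)$ or in $(0,1/2]$, such that
\[
 \lim_{y\to\infty}\,(p(y)-1/2)\,y^{3/4}=\lambda .
\]
The site $(x,y)$ is open with probability $p(y)$ and closed otherwise, independently of the other sites. Let $\pi(n)$ be the probability that an open path joins the origin to a site with $\max(|x|,y)=n$. We write $f\asymp g$ if $cg\le f\le Cg$ for positive constants $c,C$.

The first theorem confirms the prediction and describes the resulting phase diagram.

\begin{thm}\label{thm:main}
There are a number $\lambda_c\in(0,\infty)$ and a continuous function $\beta:\RR\to[0,\infty)$ such that, for every profile of amplitude $\lambda$,
\begin{equation}\label{eq:main}
 \pi(n)=n^{-\beta(\lambda)+o(1)}\qquad\text{as } n\to\infty .
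\end{equation}
They have the following properties.
\begin{enumerate}[(i)]
\item The function $\beta$ is strictly decreasing on $(-\infty,\lambda_c]$ and zero on $[\lambda_c,\infty)$. Moreover $\beta(0)=1/3$, and $\beta(\lambda)\to\infty$ as $\lambda\to-\infty$.
\item Almost surely, there is no infinite open cluster if $\lambda<\lambda_c$, and there is one if $\lambda>\lambda_c$. The threshold is the unique solution of
\[
 \beta(-\lambda_c)=1 .
\]
\item For $\lambda\in[0,\lambda_c]$ we have $\beta(\lambda)\asymp(\lambda_c-\lambda)^2$.
\item If $|\lambda|<\lambda_c$, then $\pi(\lfloor Mn\rfloor)/\pi(n)\to M^{-\beta(\lambda)}$ for every $M>1$.
\end{enumerate}
\end{thm}

The value $1/3$ for the constant profile is due to Smirnov and Werner \cite{SW01}. To our knowledge, neither the existence of the exponent for $\lambda\neq0$ nor the existence of a transition had been proved. The Ising results rest on exact solutions, and for the contact process the question was studied by simulation and scaling theory \cite{JI18}. The closest rigorous work in percolation is that of Chayes, Chayes and Durrett \cite{CCD87} and of Chayes and Nolin \cite{CN09}, where the perturbation decays with the distance to a \emph{point}. There no finite amplitude creates an infinite cluster at the marginal power, and an extra iterated logarithm is needed. Duminil-Copin, Garban and Tassion \cite{DGT} obtained an infinite cluster along a line in another way, by gluing several critical half-planes together. The condition that a disconnection exponent should exceed $1$ appears in their work too.

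For the Ising model with amplitude $A$, the surface exponent is $\frac12(1-A/A_c)$ below the threshold $A_c$, and the surface magnetization grows continuously from zero above it \cite{HvL81,IPT93}. Part (iii) shows that percolation does not share the first feature. Our second theorem concerns the second. Consider the profile
\begin{equation}\label{eq:shifted}
 p(y)=1/2+\lambda(y+\ell)^{-3/4},
\end{equation}
where $\ell$ is a large integer, and let $\theta(\lambda,\ell)=\lim_n\pi(n)$. Letting $\ell\to\infty$ amounts to taking the continuum limit with $\ell$ as the unit of length. At criticality $\pi(\ell)\asymp\ell^{-1/3}$ \cite[Theorem 1.1]{DGLZ}, so the natural order parameter in this limit is $\ell^{1/3}\theta(\lambda,\ell)$. It is zero for $\lambda<\lambda_c$ by Theorem \ref{thm:main}.

\begin{thm}\label{thm:jump}
The rescaled order parameter jumps at $\lambda_c$:
\[
 \inf_{\lambda>\lambda_c}\ \liminf_{\ell\to\infty}\ \ell^{1/3}\,\theta(\lambda,\ell)>0 .
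\]
\end{thm}

This resembles the discontinuity proved by Aizenman and Newman \cite{AN86} for $1/|x-y|^2$ percolation on $\ZZ$. The jump and the quadratic law have a common cause. A closed path which separates the origin from infinity must touch the boundary \emph{twice}. At scale $2^k$ one such contact has probability of order $\lambda_c-\lambda$ below the threshold. In the setting of Theorem \ref{thm:jump} it has probability $O(1/k)$ at scale $2^k\ell$, and $\sum k^{-2}$ converges.

\medskip
\noindent\textbf{Remark: }When $\lambda=\lambda_c$, the amplitude alone does not decide whether there is an infinite cluster. Both possibilities occur, as we show at the end of Section \ref{subsec:jump}. Proposition \ref{prop:test} gives a necessary and sufficient condition, but we do not decide whether it holds for the particular profile \eqref{eq:shifted} at $\lambda=\lambda_c$. With our method this would need a rate of convergence to the near-critical scaling limit.

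\bigskip
Section \ref{sec:prelim} fixes notation and states the known results that we use. In Section \ref{subsec:test} we prove Proposition \ref{prop:test}, which expresses open arm probabilities in terms of closed ones for a general class of layered media. The two theorems are derived from it in Sections \ref{subsec:main} and \ref{subsec:jump}.

\section{Notation and Preliminaries.}\label{sec:prelim}
Distances are measured in the norm $\|(x,y)\|=\max(|x|,|y|)$, squares refer to the coordinates $(x,y)$, and radii are rounded to integers where necessary. All sets are subsets of the half-plane. Put
\[
 B_n=\{\|v\|\le n\},\quad \partial B_n=\{\|v\|=n\},\quad A(m,n)=\{m\le\|v\|\le n\},\quad T_n=[-n,n]\times\{n\},
\]
and let $A_u(m,n)$ be the translate of $A(m,n)$ by $(u,0)$. A path in a polygonal region is understood to be drawn inside that region. A \emph{crossing} of $A(m,n)$ is a path in it from $\partial B_m$ to $\partial B_n$. A \emph{semi-circuit} is a path in it which joins its two segments on the line $y=0$. By planar duality, there is a crossing of one colour if and only if there is no semi-circuit of the other.

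Let $\pi(m,n)$ and $b(m,n)$ be the probabilities that $A(m,n)$ has an open, respectively a closed, crossing. Both are set to $1$ if $m>n$. Thus $\pi(n)=\pi(0,n)$.

Fix $K\ge4$. We call a product measure \emph{admissible} if each site $v=(x,y)$ is open with a probability $p_v$ such that
\[
 1/2\le p_v\le\min\{1-1/K,\ 1/2+K(y+1)^{-3/4}\},
\]
and \emph{layered} if $p_v$ depends only on $y$. Every profile with values in $[1/2,1)$ is admissible for some $K$. Unless stated otherwise, the constants $c,C$ and those implicit in $\asymp$ depend only on $K$.

An admissible measure dominates critical percolation. So the RSW lower bounds hold for open paths, up to the boundary. Cutting a thin strip into squares and asking for open vertical crossings, we also get, for $\eps\in(0,1)$ and $n\ge2/\eps$,
\begin{equation}\label{eq:flat}
 \prob\big(B_{4n}\cap\{y\le\eps n\}\text{ contains a closed path of horizontal extent}\ge n/2\big)\le Ce^{-c/\eps}.
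\end{equation}
For closed paths, RSW lower bounds are available only away from the boundary. They are part of the next theorem, which combines Kesten's theory \cite{K87} (see \cite[Sections 4, 6 and 7]{N08}) with a result of Du, Gao, Li and Zhuang \cite[Theorem 1.3]{DGLZ}: the critical alternating four-arm probability satisfies $\alpha_4(n)\sim\mathrm{const}\cdot n^{-5/4}$.

\begin{thm}[\cite{K87,N08,DGLZ}]\label{thm:kesten}
(a) Consider a product measure on a square of side $n$, with all parameters in $[1/K,1-1/K]$ and within $Kn^{-3/4}$ of $1/2$. Then the RSW bounds hold in this square for both colours. The probability of four alternating arms from the center to the boundary is $\asymp n^{-5/4}$, also if the arms have to be well separated and to land on prescribed sides.

(b) For homogeneous percolation with $p>1/2$ one has $b(n,2n)\le C\exp(-cn(p-1/2)^{4/3})$, with absolute constants.
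\end{thm}

As usual, well separated arms can be prolonged through disjoint corridors at a constant cost, by RSW and the FKG inequality for locally monotone events \cite[Section 4]{N08}.

We also use the inhomogeneous near-critical scaling limit of Garban, Pete and Schramm.

\begin{thm}[Section 10 in \cite{GPS18}]\label{thm:gps}
Let $Q$ be a polygon with sides parallel to the axes and with two marked disjoint boundary arcs. Let $\varphi$ be continuous and positive near $Q$, or identically zero. Suppose that $p_v=1/2+(\varphi(v/n)+o(1))n^{-3/4}$, uniformly in $v$. Then the probability of an open (or closed) path between the marked arcs of $nQ$ converges to a limit which depends only on $Q$ and $\varphi$. The limit is unchanged if the sides of $nQ$ are moved by $o(n)$.
\end{thm}

The normalization in \cite{GPS18} is $1/(n^2\alpha_4(n))$, which is asymptotic to a multiple of $n^{-3/4}$. The term $o(1)$ does not affect the limit, by Russo's formula, because the expected number of pivotal sites is $O(n^{3/4})$.

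The last lemma of this section is our tool for joining closed paths. It will always be combined with the FKG inequality for decreasing events.

\begin{lem}\label{lem:net}
Let the measure be admissible, $\eps\in(0,1]$ and $M,n\ge1$. Let $D$ be a connected set of sites of diameter at most $Mn$, all of height at least $\eps n$. There is a decreasing event $N(D)$, determined by the sites within distance $\eps n/10$ of $D$ and of probability at least $c(\eps,M)>0$, on which these sites contain a closed connected set with the following property. It intersects every path which meets $D$ and has diameter at least $\eps n/10$. If $\eps n<1000$, the condition on the diameter of the path can be dropped.
\end{lem}

\noindent\textit{Proof of Lemma \ref{lem:net}:}
If $\eps n<1000$, require that all sites of $D$ are closed. Otherwise take a grid of squares of side $\lfloor\eps n/100\rfloor$. For each square which meets $D$, require a closed circuit around it inside the concentric square that is three times as large. This has probability at least $c(\eps,M)$ by Theorem \ref{thm:kesten}(a) and FKG. The circuits of two touching squares surround a common point and cannot be nested, so they intersect. Hence the union of the circuits is connected, and a path as in the statement has to cross one of them.
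\qed

\section{Proofs of the main results.}

\subsection{A series criterion for layered media.}\label{subsec:test}
For an admissible layered measure we define
\[
 a_k=2^k\,b(0,2^k),\qquad S_k=a_0+\dots+a_k,\qquad r_k=a_k/S_k .
\]
So $a_k$ is the expected number of sites, in a boundary interval of length $2^k$, that have a closed arm of length $2^k$.

\begin{prop}\label{prop:test}
For every admissible layered measure and all $0\le i\le k$,
\begin{equation}\label{eq:test}
 c\exp\Big(-C\sum_{j=i}^kr_j^2\Big)\le\prob\big([-2^i,2^i]\times\{0\}\lra\partial B_{2^k}\big)\le\pi(2^i,2^k)\le C\exp\Big(-c\sum_{j=i}^kr_j^2\Big),
\end{equation}
where $\lra$ denotes an open connection. The same bounds, with $i=0$, hold for $\pi(2^k)$. In particular, there is almost surely an infinite open cluster if $\sum_kr_k^2<\infty$, and almost surely none otherwise.
\end{prop}

The proof rests on the fact that $r_k$ is, up to constants, the probability that a closed path of size $2^k$ touches a given boundary interval of that size. This is an analogue of Shepp's covering theorem \cite{Sh72} and of Lyons' estimate for percolation on trees \cite{L92}.

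For $I\subset\ZZ$, let $E(I,n)$ be the event that some site of $I\times\{0\}$ is joined by a closed path to a site at distance $n$ from it. Put $J_n=\{0,\dots,n-1\}$ and
\[
 h(n)=\prob(E(J_n,n)),\qquad h_k=h(2^k).
\]
We need versions of these events in which the paths end far from the boundary. For powers of two $m<n$, let $\hat b(m,n)$ be the probability of a closed path from $T_m$ to $T_n$ in $A(m/2,2n)$. Let $H(n)$ be the event that a closed path in $B_{4n}$ joins $J_n\times\{0\}$ to $T_n$, and let $\hat h(n)=\prob(H(n))$. The next lemma adapts Kesten's separation argument \cite{K87}.

\begin{lem}\label{lem:qm}
For an admissible measure, $\hat b(m,n)\asymp b(m,n)$. There is $C_1=C_1(K)$ such that, for $q=b$ and for $q=\pi$, and all $0\le l\le m\le n$,
\begin{equation}\label{eq:qm}
 C_1^{-1}q(l,m)\,q(m,n)\le q(l,n)\le C_1\,q(l,m)\,q(m,n),\qquad q(n,2n+1)\ge c.
\end{equation}
If the measure is also layered, then $\hat h(n)\asymp h(n)\asymp h(2n)$ for powers of two $n$.
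\end{lem}

\noindent\textit{Proof of Lemma \ref{lem:qm}:}
For $q=\pi$, \eqref{eq:qm} is the usual consequence of independence, RSW and FKG. We turn to closed paths. Apply Lemma \ref{lem:net}, with $\eps=1$, to the union of one of the segments $T_m$, $T_n$ and a piece of the vertical axis. This gives $c_0>0$ such that
\begin{equation}\label{eq:extend}
\begin{gathered}
 \hat b(n,2n)\ge c_0,\qquad \hat b(m,2n)\ge c_0\hat b(m,n),\qquad \hat b(m/2,n)\ge c_0\hat b(m,n),\\
 \hat b(l,n)\ge c_0\hat b(l,m)\hat b(m,n),\qquad \hat h(1)\ge c_0,\qquad \hat h(2n)\ge c_0\hat h(n).
\end{gathered}
\end{equation}
Put $\delta=c_0/4$, and fix $\eps$ so small that the right side of \eqref{eq:flat} is at most $\delta$.

Call $j$ \emph{flat} if $A(2^j+1,2^{j+1})$ has a closed crossing inside $\{y\le\eps2^j\}$. These events are independent. Apart from a bounded number of $j$, they have probability at most $\delta$. Suppose that $A(2^i,2^k)$ has a closed crossing and that some $j\in[i,k)$ is not flat. Let $s$ and $t$ be the first and the last such $j$. Then the following event $G_{s,t}$ occurs: $A(2^s+1,2^{t+1})$ has a closed crossing which meets both $D_s$ and $D_t$, where
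\[
 D_j=A(2^j,2^{j+1})\cap\{y\ge\eps2^j\}.
\]
The event $G_{s,t}$ is decreasing, and it is independent of the flatness of the indices outside $[s,t]$. Since $D_j$ contains $T_{2^j}$ and $T_{2^{j+1}}$, Lemma \ref{lem:net} gives $\prob(G_{s,t})\le C\hat b(2^s,2^{t+1})$. With \eqref{eq:extend} we obtain
\begin{align*}
 b(2^i,2^k)&\le C\delta^{k-i}+C\sum_{i\le s\le t<k}\delta^{(s-i)+(k-1-t)}\,\hat b(2^s,2^{t+1})\\
 &\le C\,\hat b(2^i,2^k)\Big(1+\sum_{i\le s\le t<k}4^{-(s-i)-(k-1-t)}\Big)\le C\,\hat b(2^i,2^k).
\end{align*}
Clearly $\hat b\le b$. For powers of two, the lower bounds in \eqref{eq:qm} now follow from \eqref{eq:extend}, and the upper bound from $b(l,n)\le b(l,m)b(2m,n)\le Cb(l,m)b(m,n)$. Other radii are covered by monotonicity, and the radius $0$ by closing the sites of $B_1$.

Now let the measure be layered and $n\ge2/\eps$. On $E(J_{2n},2n)$, take a self-avoiding closed path which realizes the event, stopped when it reaches distance $2n$ from its starting point. It lies in $B_{4n}$. If it meets $D=B_{4n}\cap\{y\ge\eps n\}$ and $N(D)$ occurs, then $H(2n)$ occurs. If it does not meet $D$, cut it where it first reaches distance $n$. This shows that $E(J_{2n},n)$ and the event in \eqref{eq:flat} occur disjointly. By the FKG and BK inequalities,
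\[
 h(2n)\le C\hat h(2n)+2\delta h(n),\qquad\text{so}\qquad \frac{h(2n)}{\hat h(2n)}\le C+\frac12\,\frac{h(n)}{\hat h(n)} .
\]
Hence $h/\hat h$ is bounded. The remaining assertions follow from $\hat h\le h$, $h(2n)\le2h(n)$ and \eqref{eq:extend}.
\qed

\begin{lem}\label{lem:touch}
For every admissible layered measure, $h_k\asymp r_k$.
\end{lem}

\noindent\textit{Proof of Lemma \ref{lem:touch}:}
Let $n=2^k$. The lower bound is a second moment estimate. Let $Y$ count the $u\in J_n$ for which $E(\{u\},n)$ occurs, so that $\mathbb EY=a_k$. If $|u-u'|=d\ge8$, then by independence and \eqref{eq:qm},
\[
 \prob\big(E(\{u\},n)\cap E(\{u'\},n)\big)\le b(0,d/4)^2\,b(2d,n)\le C\,b(0,d)\,b(0,n).
\]
The last bound holds trivially for $d<8$. Summing gives $\mathbb EY^2\le Ca_kS_k$, and thus $h_k\ge ca_k/S_k$.

For the upper bound, put $\rho(m)=\prob(E(J_m,n))$ for powers of two $m\le n$. The event $E(J_m,m)$ is determined by $B_{2m}$, so
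\begin{equation}\label{eq:rho}
 \rho(m)\le h(m)\,b(4m,n/2)\le C\,h(m)\,b(m,n).
\end{equation}
Next intersect $H(m)$, its translate by $(m,0)$, the event which defines $\hat b(m,2n)$, and $N([-m,2m]\times\{m\})$. Then both halves of $J_{2m}$ are joined to $T_{2n}$. By Lemma \ref{lem:qm} and \eqref{eq:rho},
\[
 \prob\big(E(J_m,n)\cap E(J_m+m,n)\big)\ge c\,h(m)^2\,b(m,n)\ge c\,h(m)\,\rho(m).
\]
Inclusion--exclusion gives $\rho(2m)\le2\rho(m)(1-ch(m))$. We iterate this from $m=2^i$ and use \eqref{eq:rho} together with $2^{k-i}b(2^i,2^k)\asymp a_k/a_i$. In terms of $g_k=h_k/a_k$, the result is
\begin{equation}\label{eq:rec}
 g_k\le C\,g_i\exp\Big(-c\sum_{j=i}^{k-1}g_ja_j\Big)\qquad\text{for all } 0\le i\le k .
\end{equation}
In particular $g_j\ge g_k/C$ for all $j\le k$. Inserting this in the sum gives, with $S_{-1}=0$,
\[
 g_k\le C\,g_i\exp\big(-c\,g_k(S_{k-1}-S_{i-1})\big).
\]
Let $k\ge1$, and let $i\le k-1$ be the least index with $S_i\ge S_{k-1}/2$. Since $a_k\le2a_{k-1}$, we have $S_k\le3S_{k-1}$. Therefore both $S_i$ and $S_{k-1}-S_{i-1}$ are at least $S_k/6$, and the numbers $w_k=g_kS_k=h_k/r_k$ satisfy
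\[
 w_k\le6C\,w_i\,e^{-cw_k/6}.
\]
If $w_k\ge\max_{j<k}w_j$, this forces $e^{cw_k/6}\le6C$. As $w_0\le1$, the sequence $(w_k)$ is bounded by a constant.
\qed

\medskip\noindent\textit{Proof of Proposition \ref{prop:test}:}
The middle inequality in \eqref{eq:test} is clear. For the upper bound let $n=2^j$. Let $D$ be the union of $T_{8n}$, the two segments $\{\pm8n\}\times[n,8n]$, and the translates of $T_n$ by $(\pm8n,0)$. Intersecting $N(D)$ with the translates of $H(n)$ by $(\pm8n,0)$, we find that
\begin{equation}\label{eq:semi}
 \prob\big(A(4\cdot2^j,12\cdot2^j)\text{ contains a closed semi-circuit}\big)\ge c\,h_j^2 .
\end{equation}
These annuli are disjoint for indices $j$ of the same parity, and lie in $A(2^i,2^k)$ for $i\le j\le k-4$. Choose the parity with the larger sum of $r_j^2$. Independence, Lemma \ref{lem:touch} and $r_j\le1$ give the upper bound.

For the lower bound we may assume $i\ge2$, since opening $[-4,4]\times\{0\}$ costs a constant factor. If the connection in \eqref{eq:test} fails, then by duality a closed path joins two sites $(u,0)$ and $(-u',0)$ with $2^i\le u,u'\le2^k$. Suppose that $u\ge u'$ and $u\in[2^j,2^{j+1})$. Then the event
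\[
 Z_j=E\big([2^j,2^{j+1}),2^{j-2}\big)\cap E\big((-2^{j+1},0],2^{j-2}\big)
\]
occurs. If $u<u'$, one of the analogous events $Z_j'$, with the signs of the intervals reversed, occurs. The two events in the definition of $Z_j$ depend on disjoint sets of sites, so $\prob(Z_j)\le32h_{j-2}^2\le Cr_j^2$. Also $\prob(Z_j)\le1-c$, since a bounded number of open semi-circuits (or of open sites, for small $j$) exclude the first of them. The same holds for $Z_j'$. All these events are decreasing. By FKG, none of them occurs for $i\le j\le k$ with probability at least $\exp(-C\sum_{j=i}^kr_j^2)$.

The statement on $\pi(2^k)$ follows by opening three sites. The last statement then follows from FKG and Kolmogorov's zero-one law.
\qed

\subsection{Proof of Theorem \ref{thm:main}.}\label{subsec:main}
Exchanging the colours changes the sign of $\lambda$. So it suffices to consider profiles in $[1/2,1)$, of amplitude $\lambda\ge0$, provided that we treat both $\pi$ and $b$. We call such a profile \emph{permeable} if $\inf_kh_k>0$. To compare amplitudes we use the standard profiles
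\[
 p^\lambda(y)=\min\{3/4,\ 1/2+\lambda(y+1)^{-3/4}\},
\]
which are admissible with $K=\max\{4,\lambda\}$. We make three claims.

\begin{enumerate}
\item \emph{Annulus limits.} Let $M>1$. As $m\to\infty$ and $n/m\to M$, the probability $b(m,n)$ converges to a limit which depends only on $\lambda$ and $M$. For permeable profiles the same is true of $\pi(m,n)$.
\item \emph{Ratio limits.} For a permeable profile and $q\in\{b,\pi\}$, the ratio $q(0,N)/q(0,n)$ converges as $n\to\infty$ and $N/n\to M>1$.
\item \emph{Pivotal sites.} Let the measure be admissible, let $n$ be a power of two, and let $v=(x,y)$ have norm $R\in[10^6,n/100]$. Let $P_v$ be the probability that $v$ is pivotal for a closed crossing of $A(0,n)$, and let $b_x(\cdot,\cdot)$ be the closed crossing probability of $A_x(\cdot,\cdot)$. Then
\begin{align}
 P_v&\le C\,(y+1)^{-5/4}\,b_x(2y+2,R/4)^2\,b(0,n),\label{eq:pivup}\\
 P_v&\ge c\,y^{-5/4}\,b(0,n)\qquad\text{if }|x|\le y.\label{eq:pivlow}
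\end{align}
For a layered measure with $\inf_kh_k\ge\kappa>0$, the analogue of \eqref{eq:pivlow} holds for open crossings, with $c$ depending also on $\kappa$.
\end{enumerate}

We first derive the theorem from these claims.

\medskip\noindent\textbf{(a) Existence of exponents.}
Let $q=b$, or let $q=\pi$ and assume that the profile is permeable. Let $f(M)$ be the limit in claim 1. It is positive by \eqref{eq:qm}. For an integer $M\ge2$, apply \eqref{eq:qm} along the radii $M^k$. This shows that every limit point of $-\log q(0,n)/\log n$ lies within $\log C_1/\log M$ of $-\log f(M)/\log M$. Letting $M\to\infty$, we see that $q(0,n)=n^{-\xi+o(1)}$, where $\xi$ depends only on $\lambda$ and the colour, and that
\begin{equation}\label{eq:f}
 C_1^{-1}M^{-\xi}\le f(M)\le C_1M^{-\xi}.
\end{equation}
We write $\xi=\gamma(\lambda)$ for $q=b$, and $\xi=\beta(\lambda)$ for $q=\pi$. We put $\beta(-\lambda)=\gamma(\lambda)$. By \cite{SW01}, $\gamma(0)=1/3$.

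We record a consequence. If $\gamma'<\gamma(\lambda)$, there is an $m_0$, depending on $\gamma'$ and the profile, such that
\begin{equation}\label{eq:potter}
 b(m,n)\le2C_1(m/n)^{\gamma'}\qquad\text{for all powers of two } n\ge m\ge m_0 .
\end{equation}
Indeed, choose a power of two $M$ with $2C_1^2M^{-\gamma(\lambda)}\le M^{-\gamma'}$. By \eqref{eq:f} we can choose $m_0$ such that $b(m,Lm)\le2C_1L^{-\gamma(\lambda)}$ for $m\ge m_0$ and all powers of two $L\le M$. Then apply \eqref{eq:qm}.

\medskip\noindent\textbf{(b) The three regimes.}
Put $\eta=1-\gamma(\lambda)$, and note that $\eta\le1$. By \eqref{eq:qm} and \eqref{eq:f} there is $C_2=C_2(K)$ such that, for each fixed $i$ and all large $k$,
\begin{equation}\label{eq:aratio}
 C_2^{-1}2^{-\eta i}\le a_{k-i}/a_k\le C_2\,2^{-\eta i}.
\end{equation}

If $\eta<0$, then $a_k$, and hence $r_k$, decays exponentially. By Proposition \ref{prop:test} there is an infinite cluster, and \eqref{eq:main} holds with $\beta(\lambda)=0$.

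If $\eta=0$, then \eqref{eq:aratio} gives $r_k\to0$. By Proposition \ref{prop:test}, \eqref{eq:main} again holds with $\beta(\lambda)=0$.

Let $\eta>0$. Summing \eqref{eq:aratio} over $i\le1/\eta$ gives $S_k\ge ca_k/\eta$ for large $k$. For the converse choose $L$ with $C_22^{-\eta L}\le1/2$. For all $k$ larger than some $k_0$ we have $a_{k-L}\le a_k/2$ and $\sum_{i<L}a_{k-i}\le Ca_k/\eta$. Summing over blocks of length $L$ gives $S_k\le S_{k_0}+2Ca_k/\eta$. Since $a_k\to\infty$, we conclude that $r_k\asymp\eta$ for all large $k$. By Lemma \ref{lem:touch} the profile is permeable, so (a) gives \eqref{eq:main}. Proposition \ref{prop:test} then yields
\begin{equation}\label{eq:square}
 \beta(\lambda)\asymp(1-\gamma(\lambda))^2 ,
\end{equation}
and shows that there is no infinite cluster. For $\lambda=0$ the two colours have the same exponent, by the symmetry of the constant profile.

\medskip\noindent\textbf{(c) Continuity.}
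Let $\lambda_m\to\lambda$ in $[0,\infty)$. We build a profile which equals $p^{\lambda_m}$ on the rows $n_{m-1}<y\le n_m$. Suppose that the rows up to $n_{m-1}$ have been fixed. Continuing with $p^{\lambda_m}$ forever gives a profile of amplitude $\lambda_m$. Hence we can choose $n_m$ such that $-\log b(0,n_m)/\log n_m$ is within $1/m$ of $\gamma(\lambda_m)$. This quantity is not affected by the later rows. The final profile has amplitude $\lambda$, so $\gamma(\lambda_m)\to\gamma(\lambda)$. The same argument applies to $\pi$. Thus $\beta$ is continuous on $\RR$.

\medskip\noindent\textbf{(d) Strict monotonicity and the threshold.}
Consider the standard profiles with $\lambda\le K$. Except in a bounded number of rows, $\partial p^\lambda(y)/\partial\lambda=(y+1)^{-3/4}$. Russo's formula and \eqref{eq:pivlow} give
\[
 -\frac{d}{d\lambda}\log b(0,n)\ge c\sum_{C\le y\le n/100}y\cdot y^{-3/4}\cdot y^{-5/4}\ge c\log n-C .
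\]
Therefore
\begin{equation}\label{eq:liplow}
 \gamma(\lambda'')-\gamma(\lambda')\ge c\,(\lambda''-\lambda')\qquad\text{for } 0\le\lambda'\le\lambda''\le K .
\end{equation}
By Theorem \ref{thm:kesten}(b), $\lim_nb(n,2n)\le C\exp(-c\lambda^{4/3})$ with absolute constants. Independence of disjoint annuli then shows that $\gamma(\lambda)\to\infty$ as $\lambda\to\infty$. So there is a unique $\lambda_c\in(0,\infty)$ with $\gamma(\lambda_c)=1$, and (ii) follows from (b).

If $\lambda''<\lambda_c$, then by monotonicity the numbers $h_k$ of the profiles $p^\lambda$, $\lambda\le\lambda''$, have a common positive lower bound. The same use of Russo's formula, now for open crossings, shows that $\beta$ is strictly decreasing on $[0,\lambda'']$. This completes (i).

\medskip\noindent\textbf{(e) The quadratic law.}
Choose $\lambda_1\in(0,\lambda_c)$ with $\gamma(\lambda_1)>2/3$, and let $\lambda_1\le\lambda'\le\lambda\le\lambda_c$. Use the parameters $p^\lambda$ in $B_{n/100}$ and $p^{\lambda'}$ outside. This measure is admissible and dominates the one with profile $p^{\lambda_1}$. So \eqref{eq:potter}, applied to $p^{\lambda_1}$, gives $b_x(2y+2,R/4)\le C((y+1)/R)^{2/3}$. By \eqref{eq:pivup},
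\[
 \sum_{\|v\|=R}(y+1)^{-3/4}\frac{P_v}{b(0,n)}\le C\sum_{y\le R}(y+1)^{-2/3}R^{-4/3}+C\,R\cdot R^{-2}\le\frac CR .
\]
For the boundedly many sites with $\|v\|<10^6$ we use $P_v\le Kb(0,n)$. Hence $-\frac{d}{d\lambda}\log b(0,n)\le C\log n$. Integrate from $\lambda'$ to $\lambda_c$. With the standard profile indicated by a superscript, we get
\[
 b^{\lambda_c}(0,n/100)\ge b^{\lambda'}(0,n)\,n^{-C(\lambda_c-\lambda')},
\]
that is, $1-\gamma(\lambda')\le C(\lambda_c-\lambda')$. For $\lambda'\le\lambda_1$ this bound is trivial. Together with \eqref{eq:liplow} and \eqref{eq:square}, it proves (iii).

Finally, if $0\le\lambda<\lambda_c$, the profile is permeable. The limit in claim 2 is a positive, monotone and multiplicative function of $M$, hence a power of $M$. Its exponent must be the one found in (a). This proves (iv).

\bigskip
We now prove the three claims. In the first two we call the colour of the crossings black, and the other colour white. By RSW, and by \eqref{eq:semi} in the permeable case, there is $c'>0$ such that
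\begin{equation}\label{eq:white}
 \prob\big(A_u(r,6r)\text{ contains a white semi-circuit}\big)\ge c'\qquad\text{for all } u\in\ZZ,\ r\ge4 .
\end{equation}
For permeable profiles this holds for both colours. In these two proofs, constants may depend on $c'$ and $M$.

\medskip\noindent\textit{Proof of claim 1:}
Fix a small $\eps>0$ and put $s=\lceil\eps m\rceil$ and $t=\sqrt\eps\,m$. Let $q_\eps$ be the probability of a black path from the inner to the outer side of $Q=A(m,n)\cap\{y\ge s\}$. By Theorem \ref{thm:gps}, with $\varphi(x,y)=\lambda y^{-3/4}$, it converges to a limit which depends only on $\lambda$, $M$ and $\eps$. So it suffices to show that, for large $m$,
\begin{equation}\label{eq:trunc}
 q_\eps\le q(m,n)\le q_\eps+C\eps^{c}.
\end{equation}

The first inequality is clear. Suppose that $Q$ has no black crossing. Then a white path in $Q$ joins its two bottom sides. Let $\sigma$ be the innermost such path. It is determined by the sites of $Q$ on it and on its inner side. Each of its sites lies on $\partial B_m$ or is adjacent to a black path to $\partial B_m$. So if an endpoint $(x,s)$ of $\sigma$ has $|x|>n-t$, then one of the annuli $A_{\pm n}(2t,(n-m)/2)$ has a black crossing. By \eqref{eq:white} this has probability at most $C\eps^c$.

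Otherwise, condition on $\sigma$. Prolong it to a curve $\bar\sigma$ by vertical segments from its endpoints down to the boundary. The sites on the outer side of $\bar\sigma$ are unconditioned. Complete them to a fresh configuration by resampling all other sites. For each endpoint $(x,s)$, the fresh configuration has a white semi-circuit in $A_x(2s,t)$ with probability at least $1-C\eps^c$. Such a semi-circuit has one end on each side of $\bar\sigma$ and avoids the vertical segments. Followed from its outer end until it first hits $\bar\sigma$, it joins the boundary to $\sigma$, inside $A(m,n)$, through sites which are white in the original configuration. If this happens at both endpoints, $A(m,n)$ has no black crossing. This proves \eqref{eq:trunc}.

\medskip\noindent\textit{Proof of claim 2:}
We use Kesten's coupling of conditioned measures along a common circuit \cite{K86}, in the form given in \cite{GPS13} and \cite[Section 3.1]{Co15}. Let $X(j,n)$ be the event that $A(j,n)$ has a black crossing. Fix $2\le m\le n\le N$. For $m\le l\le n$, consider the numbers
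\begin{equation}\label{eq:values}
 \prob\big(X(j,N)\mid X(j,n),\,\nu\big),
\end{equation}
where $j\in\{0,m\}$ and $\nu$ is a configuration in $B_l$ compatible with $X(j,n)$. Let $\Delta(l)$ be the largest difference between two of them.

Suppose that $100l\le n$. Let $\Gamma$ be the innermost black semi-circuit in $A(16l,96l)$, with $\Gamma=\emptyset$ if there is none. Let $\Sigma$ be the outermost one in $A(2l,12l)$. Let $G$ be the event that both exist and are joined by a black path. By \eqref{eq:white}, \eqref{eq:qm} and FKG, $\prob(G)\ge c$. The event $G\cap\{\Sigma=\sigma,\Gamma=\tau\}$ is determined by the sites on and between $\sigma$ and $\tau$. Summing over $\sigma$, we get
\[
 \prob(\Gamma=\tau,\,X(j,n)\mid\nu)\ge\prob(X(j,12l)\mid\nu)\ \prob(G,\,\Gamma=\tau)\ q(16l,n).
\]
On the other hand, $\prob(X(j,n)\mid\nu)\le\prob(X(j,12l)\mid\nu)\,q(16l,n)$. Hence, for all $j$ and $\nu$,
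\[
 \prob(\Gamma=\tau\mid X(j,n),\,\nu)\ge\prob(G,\,\Gamma=\tau).
\]
So the conditional laws of $\Gamma$ have a common part of mass at least $c$, carried by $\{\Gamma\ne\emptyset\}$.

Now condition in \eqref{eq:values} also on the value of $\Gamma$. If $\Gamma=\tau\ne\emptyset$, the result is the probability that $\tau$ is joined to $\partial B_N$ given that it is joined to $\partial B_n$. This depends on neither $j$ nor $\nu$. For every value of $\Gamma$, the result is an average of the numbers \eqref{eq:values} at the radius $100l$. It follows that $\Delta(l)\le(1-c)\Delta(100l)$, and by iteration
\[
 \left|\frac{q(0,N)}{q(0,n)}-\frac{q(m,N)}{q(m,n)}\right|\le\Delta(m)\le C(m/n)^c .
\]
Take $m=\lfloor n/L\rfloor$. By claim 1 the second ratio tends to $f(LM)/f(L)$. As $L$ can be arbitrarily large, the first ratio converges.

\medskip\noindent\textit{Proof of claim 3:}
If $v$ is pivotal, there are disjoint closed paths from neighbours of $v$ to the origin and to $\partial B_n$, separated by two open paths from neighbours of $v$ to the line $y=0$. So there are four alternating arms in the square of radius $y/4$ around $v$, and closed crossings of $A(0,R/2)$ and $A(2R,n)$. If $2y+2\le R/4$, then $|x|=R$, and there are also two disjoint closed crossings of $A_x(2y+2,R/4)$. These four regions are disjoint. Now \eqref{eq:pivup} follows from Theorem \ref{thm:kesten}(a), the BK inequality and \eqref{eq:qm}.

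For \eqref{eq:pivlow}, let $r$ be the power of two with $r\le y<2r$. With probability at least $cr^{-5/4}$ there are four well separated arms in the square of radius $r/10$ around $v$, closed ones to its top and bottom and open ones to its left and right sides. We prolong them through disjoint corridors of width of order $r$. The open arms go horizontally to the lines $\{\pm4r\}\times\RR$ and then down to the boundary, inside $A(r/2,5r)$. The closed arms go to $T_{r/16}$ and $T_{16r}$, staying at height at least $r/32$, and we require $N(T_{r/16})$ and $N(T_{16r})$. All this costs a constant factor.

In addition we require the events which define $\hat b(1,r/16)$ and $\hat b(16r,n)$, and that $B_1$ is closed. These events are decreasing and do not involve $A(r/2,5r)$, so the FKG inequality for locally monotone events applies. On the intersection $v$ is pivotal. Hence
\[
 P_v\ge c\,r^{-5/4}\,\hat b(1,r/16)\,\hat b(16r,n)\ge c\,y^{-5/4}\,b(0,n).
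\]

For open crossings we exchange the colours of the four arms. The open arms are prolonged to $\partial B_{r/32}$ and $\partial B_{32r}$. Open semi-circuits in $A(r/32,r/16)$ and $A(16r,32r)$ join them to open crossings of $A(0,r/16)$ and $A(16r,n)$. The closed arms are prolonged to the translates of $T_{r/8}$ by $(\pm4r,0)$. They are joined to the boundary by Lemma \ref{lem:net} and the corresponding translates of $H(r/8)$, at a cost of at least $c\kappa^2$ in probability. This proves claim 3, and with it Theorem \ref{thm:main}.
\qed

\subsection{Proof of Theorem \ref{thm:jump}.}\label{subsec:jump}
By monotonicity we may assume that $\lambda_c<\lambda\le\lambda_c+1$. Fix $K=\max\{4,\lambda_c+1\}$, so that the constants below depend on neither $\lambda$ nor $\ell$.

For large $\ell$ the profile \eqref{eq:shifted} equals $p^\lambda(y+\ell-1)$. It is therefore admissible, and it describes the rows $y\ge\ell-1$ of the model with the standard profile $p^\lambda$. If $m\ge\ell$, a crossing of $A(m,n)$ shifted up by $\ell-1$ starts in $B_{2m}$ and ends at norm at least $n$. Since $\gamma(\lambda)>1$, we can apply \eqref{eq:potter} to $p^\lambda$ with $\gamma'=1$. For the profile \eqref{eq:shifted} with $\ell\ge\ell_0(\lambda)$, this gives
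\[
 b(m,n)\le b^\lambda(2m,n)\le C\,m/n\qquad\text{for all powers of two } n\ge m\ge\ell .
\]
Only $\ell_0$ depends on $\lambda$ here.

Let $i=\lceil\log_2\ell\rceil$. By \eqref{eq:qm} we get $a_k\le Ca_j$ for $i\le j\le k$, and hence
\[
 r_k\le\frac{C}{k-i+1}\qquad\text{for } k\ge i .
\]
So $\sum_{k\ge i}r_k^2\le C$. By Proposition \ref{prop:test}, the segment $[-2^i,2^i]\times\{0\}$ meets an infinite open cluster with probability at least $c$. An open crossing of $A(0,2^{i+2})$ and an open semi-circuit in $A(2^{i+1},2^{i+2})$ join this cluster to the origin. By comparison with critical percolation, the former has probability at least $c\ell^{-1/3}$ \cite[Theorem 1.1]{DGLZ}, and the latter at least $c$. The FKG inequality gives $\theta(\lambda,\ell)\ge c\ell^{-1/3}$ for all $\ell\ge\ell_0(\lambda)$.
\qed

\medskip
We close by justifying the remark in the introduction. As in step (c), take a profile which equals $p^{\lambda_m}$ on the rows $n_{m-1}<y\le n_m$, where $\lambda_m\to\lambda_c$. It has amplitude $\lambda_c$. If $\lambda_m$ increases strictly, we can choose $n_m$ such that $\pi(n_m)\le1/m$, and there is no infinite cluster. If $\lambda_m$ decreases strictly, then $a_k\le2^kb^{\lambda_m}(0,2^k)$ whenever $2^k\le n_m$. For fixed $m$ the right side is summable in $k$, so we can choose $n_{m-1}$ so large that its sum over $2^k>n_{m-1}$ is at most $2^{-m}$. Then $\sum_ka_k<\infty$, and Proposition \ref{prop:test} gives an infinite cluster.

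\end{document}
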